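\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{Theo}{Theorem}[section]
\newtheorem{Lemm}[Theo]{Lemma}
\theoremstyle{remark}
\newtheorem{Rema}[Theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\uC}{\underline{\mathbb{C}}}

\begin{document}
\title[Filtered rigidity of Bott towers]{A short proof of the filtered cohomological rigidity of Bott towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ishida proved that every isomorphism between the filtered cohomology rings of two Bott towers comes from an isomorphism of the towers. We give a short proof which writes down the required diffeomorphisms on products of $3$-spheres. It rests on one $2\times2$ matrix formula, and it needs no classification of rank $2$ vector bundles, of $\CP^1$-bundles or of their cohomology automorphisms.
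\end{abstract}

\maketitle

\section{Introduction}

Starting from a point $B_0$, let $\pi_k\colon B_k\to B_{k-1}$ be the projectivization of a sum of two complex line bundles over $B_{k-1}$, for $k=1,\dots,n$. The resulting sequence
\[
B_\bullet:\qquad B_n\xrightarrow{\ \pi_n\ }B_{n-1}\longrightarrow\cdots\longrightarrow B_1\xrightarrow{\ \pi_1\ }B_0
\]
is a \emph{Bott tower} of height $n$, and its terms are \emph{Bott manifolds}. An \emph{isomorphism} from $B_\bullet$ to a tower $B'_\bullet$ of the same height consists of diffeomorphisms $\varphi_k\colon B_k\to B'_k$ with $\pi'_k\circ\varphi_k=\varphi_{k-1}\circ\pi_k$ for all $k$.

The maps $\pi_k^*$ are injective, so they give a chain of subrings
\[
H^*(B_0)\subset H^*(B_1)\subset\dots\subset H^*(B_n),
\]
the \emph{filtered cohomology ring} of $B_\bullet$. An isomorphism of filtered cohomology rings is a graded ring isomorphism which carries each term of one chain onto the corresponding term of the other. We give a new proof of the following theorem.

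\begin{Theo}[Ishida {\cite[Theorem 1.1]{I1}}]\label{main}
Every isomorphism between the filtered cohomology rings of two Bott towers is induced by an isomorphism of the towers. In particular, two Bott towers are isomorphic if and only if their filtered cohomology rings are.
\end{Theo}

The theorem arose from the \emph{cohomological rigidity problem}, the question of whether the cohomology ring determines a toric manifold up to diffeomorphism. The answer is positive for Bott manifolds, by work of Choi, Hwang and Jang \cite{CHJ} which takes Theorem \ref{main} as an input. A recent preprint \cite{FGIL} gives a negative answer in general.

The only earlier proof of Theorem \ref{main} that we know is the one in \cite{I1}. Using the description of primitive vanishing pairs in \cite{CM}, it first splits a trivial summand off every sum of two line bundles with $c_2=0$. It then classifies the decomposable rank $2$ bundles, classifies their projectivizations, determines and realizes the cohomology automorphisms of these, and climbs the tower by pulling bundles back. We keep only the first step, in the form of Theorem \ref{separate}, and prove it with the explicit formula \eqref{formula}. The new point is that the cases $a=\pm1$ of this same formula are already the diffeomorphisms we want, with the prescribed effect on cohomology. This makes the other four steps unnecessary.

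Several ideas are borrowed. Theorem \ref{separate} is equivalent to \cite[Proposition 3.4]{I1}, and we follow Ishida in inducting on the height and in passing to primitive classes by taking powers of sections. The equality $b=\pm a$ in its proof is part of the lemma of Choi and Masuda \cite{CM} just mentioned. The notation $f^{[m]}$ and a product of the shape \eqref{formula} occur in \cite[Section 3]{I2}, for a self-map of a Hirzebruch surface. Equivariant maps of $(S^3)^n$ are used to realize cohomology isomorphisms in \cite[Lemma 6.1]{CMM} and \cite{H}. No result of these papers is assumed below.

Section \ref{prelim} sets up coordinates on a Bott tower, Section \ref{pairs} contains the formula, and Section \ref{proof} deduces Theorem \ref{main}. Cohomology always has integer coefficients.

\section{Preliminaries}\label{prelim}

We need the usual description of a Bott tower as a quotient (compare \cite[Section 3]{CR}). We derive it from two textbook facts. First, complex line bundles are classified by $c_1$. Second, if $E\to B$ has rank $2$ and $x$ is the first Chern class of the dual of the tautological bundle on $P(E)$, then $H^*(P(E))$ is free over $H^*(B)$ with basis $1,x$, and $x^2+c_1(E)x+c_2(E)=0$.

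Let $x_1,\dots,x_n$ be the standard basis of $\Z^n$, and let $\Z^k$ be the span of $x_1,\dots,x_k$. For $t\in T^k=(S^1)^k$ and $u=\sum u_ix_i\in\Z^k$, put $t^u=\prod t_i^{u_i}$. Let $Z_k=(S^3)^k$, with coordinates $(z_i,w_i)\in S^3\subset\C^2$ on the $i$th factor. Given $\alpha_i\in\Z^{i-1}$ for $i=1,\dots,n$, the torus $T^k$ acts freely on $Z_k$ by
\begin{equation}\label{action}
(z_i,w_i)\longmapsto(t^{x_i}z_i,\ t^{x_i+\alpha_i}w_i)\qquad(1\le i\le k).
\end{equation}
Put $B_k=Z_k/T^k$, and let $\pi_k$ forget the last factor. For $u\in\Z^k$, the action $t(\zeta,\lambda)=(t\zeta,t^u\lambda)$ defines a line bundle $\gamma^u=(Z_k\times\C)/T^k$ over $B_k$, and $\gamma^{u+v}\cong\gamma^u\otimes\gamma^v$.

Dividing by the last circle first, we see that $B_k=P(\uC\oplus\gamma^{\alpha_k})$ over $B_{k-1}$, with tautological bundle $\gamma^{-x_k}$. By induction, therefore, $u\mapsto c_1(\gamma^u)$ identifies $\Z^k$ with $H^2(B_k)$, and
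\begin{equation}\label{ring}
H^*(B_k)=H^*(B_{k-1})\oplus H^*(B_{k-1})\,x_k,\qquad x_k(x_k+\alpha_k)=0,
\end{equation}
where $1,x_k$ is a basis over $H^*(B_{k-1})$. In particular, $H^*(B_k)$ is torsion-free and generated in degree $2$.

It follows that every line bundle over $B_k$ is isomorphic to some $\gamma^u$. Since $P(\xi\oplus\eta)\cong P(\uC\oplus(\xi^*\otimes\eta))$ for line bundles $\xi,\eta$, induction shows that every Bott tower is isomorphic to one of the above form. From now on all towers are taken in this form.

\section{Separating vanishing pairs}\label{pairs}

A smooth function $f\colon Z_k\to\C$ has \emph{weight} $u\in H^2(B_k)$ if $f(t\zeta)=t^uf(\zeta)$ for all $t$ and $\zeta$. Thus $z_k$ has weight $x_k$ and $w_k$ has weight $x_k+\alpha_k$. Weights add under multiplication and change sign under conjugation. Put $f^{[m]}=f^m$ for $m>0$ and $f^{[m]}=\bar f^{\,|m|}$ for $m<0$. This function has weight $mu$ and the same zeros as $f$. We regard functions on $Z_{k-1}$ as functions on $Z_k$.

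We say that $(f,g)$ \emph{separates} $(u,v)$ if $f$ has weight $u$, $g$ has weight $v$, and $f$ and $g$ have no common zero. Our goal in this section is the next statement.

\begin{Theo}\label{separate}
If $u,v\in H^2(B_k)$ and $uv=0$, then some pair of functions on $Z_k$ separates $(u,v)$.
\end{Theo}

One lemma is needed.

\begin{Lemm}\label{key}
Let $u=ax_k+p$ and $v=bx_k+q$, with $a,b\in\Z$ and $p,q\in H^2(B_{k-1})$, and suppose that $uv=0$.
\begin{enumerate}
\item We have $pq=0$ and $aq+bp=ab\alpha_k$.
\item If $a=b\ne0$ and a pair $(f,g)$ of functions on $Z_{k-1}$ separates $(p,q)$, then the two entries of
\begin{equation}\label{formula}
\begin{pmatrix}f&-\bar g\\ g&\bar f\end{pmatrix}
\begin{pmatrix}z_k^{[a]}\\[2pt] w_k^{[a]}\end{pmatrix}
\end{equation}
separate $(u,v)$.
\end{enumerate}
\end{Lemm}

\begin{proof}
By \eqref{ring}, $uv=pq+(aq+bp-ab\alpha_k)x_k$, and both coefficients must vanish. This is (1).

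In (2) we get $p+q=a\alpha_k$, so $w_k^{[a]}$ has weight $ax_k+p+q$. Hence $fz_k^{[a]}$ and $\bar gw_k^{[a]}$ both have weight $u$, while $gz_k^{[a]}$ and $\bar fw_k^{[a]}$ both have weight $v$. The matrix has determinant $|f|^2+|g|^2>0$ and the column vector is never zero, so their product is never zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{separate}]
We use induction on $k$. If $u=0$ or $v=0$, take the constant pair $(1,0)$ or $(0,1)$ respectively; this covers $k=0$. If $(f,g)$ separates $(u,v)$, then $(f^{[l]},g^{[m]})$ separates $(lu,mv)$ for all nonzero integers $l,m$. As $H^4(B_k)$ is torsion-free, we may therefore assume that $u$ and $v$ are primitive, and we are free to replace $v$ by $-v$.

Write $u$ and $v$ as in Lemma \ref{key}. Part (1) gives $bu=a(bx_k+b\alpha_k-q)$, so $b\in a\Z$ because $u$ is primitive. By symmetry $a\in b\Z$. Thus $b=\pm a$, and we may assume $b=a$. Since $pq=0$, the pair $(p,q)$ is separated by induction. If $a=0$, this pair is $(u,v)$. If $a\neq0$, apply part (2).
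\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

Let $\Phi$ be an isomorphism from the filtered cohomology ring of $B'_\bullet$ to that of $B_\bullet$. Primes will mark objects attached to $B'_\bullet$. The towers have the same height $n$, namely the rank of $H^2$. Since $\Phi$ maps $H^2(B'_i)$ onto $H^2(B_i)$ for every $i$, we have
\[
\Phi(x'_i)=\varepsilon_ix_i+p_i,\qquad \Phi(x'_i+\alpha'_i)=\varepsilon_ix_i+q_i,
\]
with $\varepsilon_i=\pm1$ and $p_i,q_i\in H^2(B_{i-1})$. These two classes have product zero, so $p_iq_i=0$ by Lemma \ref{key}(1). By Theorem \ref{separate}, some pair $(f_i,g_i)$ of functions on $Z_{i-1}$ separates $(p_i,q_i)$. After dividing by the invariant function $\sqrt{|f_i|^2+|g_i|^2}$, we may assume that $|f_i|^2+|g_i|^2=1$.

Define $\psi_k\colon Z_k\to Z'_k$ by
\[
\begin{pmatrix}z'_i\\ w'_i\end{pmatrix}=
\begin{pmatrix}f_i&-\bar g_i\\ g_i&\bar f_i\end{pmatrix}
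\begin{pmatrix}z_i^{[\varepsilon_i]}\\[2pt] w_i^{[\varepsilon_i]}\end{pmatrix}
\qquad(1\le i\le k).
\]
The $i$th matrix lies in $SU(2)$ and depends only on the first $i-1$ factors of $Z_k$. We can therefore solve smoothly for $(z_1,w_1),\dots,(z_k,w_k)$ in turn, so $\psi_k$ is a diffeomorphism.

Let $\rho_k$ be the automorphism of $T^k$ given by $\rho_k(t)^u=t^{\Phi(u)}$ for $u\in H^2(B'_k)$. By Lemma \ref{key}(2), the functions $z'_i$ and $w'_i$ above have weights $\Phi(x'_i)$ and $\Phi(x'_i+\alpha'_i)$. In view of \eqref{action}, this says that
\[
\psi_k(t\zeta)=\rho_k(t)\,\psi_k(\zeta).
\]
Hence the $\psi_k$ descend to diffeomorphisms $\varphi_k\colon B_k\to B'_k$, which commute with the projections by construction. For $u\in H^2(B'_k)$, the map $(\zeta,\lambda)\mapsto(\psi_k(\zeta),\lambda)$ likewise descends to a line bundle isomorphism $\gamma^{\Phi(u)}\to(\gamma')^{u}$ covering $\varphi_k$. Thus $\varphi_k^*=\Phi$ on $H^2(B'_k)$, and hence on all of $H^*(B'_k)$.

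This proves the first assertion. The second follows, since an isomorphism of towers clearly induces one of filtered cohomology rings. \qed

\begin{Rema}
Let $\Phi\colon H^*(B'_m)\to H^*(B_n)$ be any graded unital ring homomorphism between the cohomology rings of Bott manifolds. Applying Theorem \ref{separate} to the pairs $(\Phi(x'_i),\Phi(x'_i+\alpha'_i))$ and normalizing gives a smooth map $Z_n\to Z'_m$, equivariant for the homomorphism $T^n\to T^m$ dual to $\Phi$. As above, it descends to a smooth map $B_n\to B'_m$ which induces $\Phi$.
\end{Rema}

\end{document}
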